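\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\P{\mathbf{P}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\an{\mathrm{an}}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title{The tropical Calabi--Yau theorem holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every probability measure on a skeleton of a polarized variety $(X,L)$ is, up to an error $O(1/m)$ in total variation, the Monge--Amp\`ere measure of a convex function on one fixed tropicalization of $X$ by sections of $mL$. For smooth varieties in residue characteristic zero, we deduce that the solution of the nonarchimedean Monge--Amp\`ere equation is the uniform limit of tropical energy maximizers.
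\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with algebraically closed residue field $k$, and let $L$ be an ample line bundle on a normal, geometrically integral, projective $K$-variety $X$ of dimension $n \geq 1$. Each continuous semipositive metric $\phi$ on $L$ has a Monge--Amp\`ere measure $\MA(\phi)$, which we normalize to be a probability measure on the Berkovich space $X^\an$. Suppose for the moment that $X$ is smooth and $k$ has characteristic zero. The nonarchimedean Calabi--Yau theorem then says that any probability measure $\mu$ on the dual complex of a simple normal crossing (SNC) model is equal to $\MA(\phi_\mu)$, for a metric $\phi_\mu$ that is unique up to a constant \cite{BFJ15, BGJKM}. When $X$ is a Calabi--Yau variety over $\CC((t))$ and $\mu$ is the limit of its volume forms \cite{BJ}, the metric $\phi_\mu$ is central to Li's work on the SYZ conjecture \cite{Li23, Li26}.

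One would like to compute $\phi_\mu$ on a finite polyhedral complex. Amini, Piquerez, and Wu proposed to do this by solving a Monge--Amp\`ere equation on a tropicalization of $X$. They showed, for maximally degenerate Calabi--Yau varieties, that a solution on a strongly faithful tropicalization recovers $\phi_\mu$, provided that such a solution exists \cite[Theorem~E]{APW}. But they also found that the Calabi--Yau theorem is false in tropical geometry. Every compact K\"ahler tropical variety of dimension at least two that satisfies a mild genericity condition carries a measure for which there is no solution \cite[Theorem~C]{APW}. This leaves open whether the failure can be controlled by changing the embedding, and whether $\phi_\mu$ can be obtained from the tropical problems without an existence hypothesis. Here we answer both questions affirmatively.

We write metrics additively, so a nonzero section $s$ of $mL$ gives a singular metric $\frac1m \log|s|$ on $L$, and the difference of two metrics is a function. By an \emph{embedding of level $m$} we mean a closed embedding $\iota: X \hookrightarrow \P^N$ given by nonzero sections $s_0, \ldots, s_N$ that span $H^0(X, mL)$. They need not be linearly independent. A \emph{monomial} for $\iota$ is an expression
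\[
\frac1m \sum_i \alpha_i \log |s_i| + c,
\]
where $c$ is real and the $\alpha_i$ are nonnegative rational numbers with sum one. Let $\C_\iota$ be the closure, under uniform convergence, of the set of maxima of finitely many monomials that are nowhere equal to $-\infty$. Its members are the semipositive metrics given by convex functions on the tropicalization $\Trop(X,\iota)$. For a probability measure $\mu$ on $X^\an$, we consider the functional
\[
F_\mu(u) = E(u) - \int (u - \phi_0) \, d\mu,
\]
where $E$ is the Monge--Amp\`ere energy and $\phi_0$ is a reference metric, whose choice changes $F_\mu$ only by a constant. Maximizing $F_\mu$ on $\C_\iota$ is a problem about the weighted polyhedral complex $\Trop(X,\iota)$ and the image of $\mu$ on it. See Section~\ref{convex} for details.

We work with measures on a \emph{skeleton} $\Delta \subset X^\an$, as defined in Section~\ref{adapted section}. The main examples are unions of faces of dual complexes of SNC models. We say that $\iota$ is \emph{adapted} to $\Delta$ if every $s \in H^0(X,mL)$ can be written as $\sum a_i s_i$, with $a_i \in K$, in such a way that $|a_i s_i| \leq |s|$ on $\Delta$ for all $i$. Adapted embeddings of level $m$ exist whenever $mL$ is very ample (Proposition~\ref{existence}).

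\begin{theorem} \label{main}
Let $\Delta$ be a skeleton in $X^\an$. There is a constant $C$ such that the following hold for all sufficiently large $m$, every embedding $\iota$ of level $m$ adapted to $\Delta$, and every probability measure $\mu$ on $\Delta$.
\begin{enumerate}
\item There is a metric $u \in \C_\iota$ such that $\MA(u) \geq (1 - C/m)\, \mu$.
\item The functional $F_\mu$ attains its maximum on $\C_\iota$, and every maximizer $u$ satisfies
\[
|\MA(u)(B) - \mu(B)| \leq C/m
\]
for all Borel sets $B \subset X^\an$.
\item The same estimate holds for any maximizer of $F_\mu$ on a set of continuous semipositive metrics that contains $\C_\iota$ and is closed under finite maxima.
\end{enumerate}
\end{theorem}

\noindent In particular, one tropicalization solves all of the Monge--Amp\`ere equations on $\Delta$ at once, to any prescribed accuracy. The measure may be singular, and there is no restriction on the characteristic. For the classes $\C_\iota$, the error cannot in general be removed and its order $1/m$ cannot be improved, as we show in the appendix.

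Say that an embedding $\jmath$ of level $qm$ \emph{refines} $\iota$ if its sections include $s_0^q, \ldots, s_N^q$. Then $\C_\jmath$ contains $\C_\iota$, and any two embeddings have a common refinement. By Theorem~\ref{main}(3), the Monge--Amp\`ere measures of the maximizers converge to $\mu$ in total variation along the directed set of all embeddings. The metrics converge as well.

\begin{theorem} \label{limit}
Suppose $X$ is smooth, $k$ has characteristic zero, and $\Delta$ is the dual complex of a projective SNC model. For each embedding $\iota$ and each probability measure $\mu$ on $\Delta$, let $u_{\iota,\mu}$ be a maximizer of $F_\mu$ on $\C_\iota$, normalized to agree with $\phi_\mu$ at a fixed point of $\Delta$. Then
\[
\lim_\iota \ \sup_\mu \ \sup_{X^\an} \, |u_{\iota,\mu} - \phi_\mu| = 0,
\]
where the limit may be taken over all embeddings, or along any sequence of adapted embeddings whose levels tend to infinity.
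\end{theorem}

\noindent This applies to every smooth polarized Calabi--Yau variety over $\CC((t))$, maximally degenerate or not. We do not decide whether the equation for the Calabi--Yau measure is solved exactly on some single tropicalization.

The variational problem on a tropicalization was studied for Calabi--Yau hypersurfaces by Hultgren, Jonsson, Mazzon, and McCleerey \cite{HJMM}, and Andreasson and Hultgren found many hypersurfaces for which the standard embedding gives no solution \cite{AH}. Amini, Piquerez, and Wu work with the larger class of locally convex functions. They identify the obstruction to solvability as the failure of the orthogonality property, which underlies the variational method of \cite{BBGZ, BFJ15}. Our main step, Proposition~\ref{orthogonality}, says that orthogonality holds on an adapted tropicalization up to a mass $O(1/m)$. Counting sections was used to prove orthogonality on $X^\an$ itself in \cite{BGJKM}, where sections of all degrees are available. We have only one degree, and compensate by combining Newton--Okounkov bodies \cite{KK, LM} with Blichfeldt's device of averaging over the translates of a lattice. Adapted embeddings are a redundant version of the valuatively independent bases that Blum and Liu construct for essential skeletons of Calabi--Yau varieties \cite{BL}, and that Li uses in \cite{Li26}. Such a basis is adapted to the essential skeleton, so Theorem~\ref{main} applies to it.

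\section{Convex functions on tropicalizations} \label{convex}

We first fix notation and state the facts about semipositive metrics that we need. Proofs can be found in \cite{CL, CLD, BE}. All measures are Radon measures. Let $R$ be the valuation ring of $K$, with uniformizer $\varpi$, and scale the absolute value so that $\log|\varpi| = -1$.

A Fubini--Study metric of level $l$ is one of the form $\frac1l \max_j (\log|t_j| + c_j)$, where the $t_j$ are finitely many sections of $lL$ with no common zero and the $c_j$ are real. A metric is \emph{semipositive} if it is a uniform limit of Fubini--Study metrics; in particular, our semipositive metrics are continuous. The operator $\MA$ takes uniform limits to weak limits, and it is local, meaning that metrics that agree on an open set have the same measure there.

Suppose $\psi = \frac1l \max_j \log|t_j|$, and let $\X$ be a normal projective model of $X$ on which the $t_j$ generate a line bundle $\M$. Then
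\begin{equation} \label{model}
\MA(\psi) = \frac{1}{l^n (L^n)} \sum_Y b_Y \, (\M|_Y)^n \, \delta_{x_Y},
\end{equation}
where $Y$ runs over the components of the special fiber, $b_Y$ is the multiplicity of $Y$, and $x_Y$ is the corresponding divisorial point. The energy is characterized up to a constant by
\begin{equation} \label{energy}
E(\phi) - E(\psi) = \frac{1}{n+1} \sum_{j=0}^n \int (\phi - \psi) \, \MA(\phi^{j}, \psi^{n-j}),
\end{equation}
where the mixed measures on the right are probability measures, equal to $\MA(\psi)$ for $j = 0$ and to $\MA(\phi)$ for $j = n$. It satisfies
\begin{equation} \label{concave}
E(\phi) - E(\psi) \geq \int (\phi - \psi) \, \MA(\phi).
\end{equation}
We will use the following standard consequence of locality.

\begin{lemma} \label{contact}
If $\psi \leq \phi$ are semipositive, then $\MA(\psi) \leq \MA(\phi)$ on the set where $\psi = \phi$.
\end{lemma}

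\begin{proof}
Let $Z$ be a compact subset of this set. For $\delta > 0$, the metric $\max(\psi, \phi - \delta)$ agrees with $\psi$ near $Z$, so it gives $Z$ the mass $\MA(\psi)(Z)$. These metrics converge uniformly to $\phi$ as $\delta \to 0$, and the mass of a compact set is upper semicontinuous under weak limits.
\end{proof}

Now let $\iota$ be an embedding of level $m$. The functions $\log|s_i|$ define a continuous map $\pi_\iota$ from $X^\an$ onto the extended tropicalization $\Trop(X,\iota)$ in tropical projective space \cite[Section~3]{Payne}. A monomial is a constant plus $\frac{1}{qm}\log|t|$, where $t$ is a product of $q$ of the sections $s_i$, so the members of $\C_\iota$ are semipositive. The set $\C_\iota$ is closed under finite maxima and addition of constants.

\begin{remark}
Take $\phi_0 = \frac1m \max_i \log|s_i|$. For $u \in \C_\iota$, the function $u - \phi_0$ factors through $\pi_\iota$. If $u$ is a smooth function of the $\log |s_i|$, then $E(u) - E(\phi_0)$ and the image of $\MA(u)$ under $\pi_\iota$ are given by integrals of superforms over the weighted complex $\Trop(X,\iota)$ \cite{CLD}. Such metrics are dense in $\C_\iota$, by regularization of maxima. In this sense the problem of maximizing $F_\mu$ on $\C_\iota$ is purely tropical. The estimates in Theorem~\ref{main} are preserved by pushing forward to $\Trop(X,\iota)$.
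\end{remark}

Let $\Delta \subset X^\an$ be a compact set of valuations of the function field $K(X)$, so no $s_i$ vanishes on $\Delta$. For a nonempty closed subset $Z \subset \Delta$ and a continuous metric $g$ on $L$ over $Z$, we define the \emph{envelope} $P_Z(g)$ to be the supremum of all monomials for $\iota$ that are at most $g$ on $Z$.

\begin{lemma} \label{envelopes}
Envelopes have the following properties.
\begin{enumerate}
\item The envelope $P_Z(g)$ is the largest member of $\C_\iota$ that is at most $g$ on $Z$, and $\sup |P_Z(g) - P_Z(g')| \leq \sup_Z |g - g'|$.
\item If $Z_j$ is an increasing sequence of closed sets with dense union in $Z$, then $P_{Z_j}(g)$ converges uniformly to $P_Z(g)$.
\item Every sequence of envelopes has a subsequence that converges uniformly, after adding constants.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha$ in the standard simplex, write $\ell_\alpha = \frac1m \sum \alpha_i \log|s_i|$ and $G(\alpha) = \max_Z (\ell_\alpha - g)$. Then
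\[
P_Z(g) = \sup_{\alpha \text{ rational}} \, (\ell_\alpha - G(\alpha)).
\]
The functions $\log|s_i/s_0|$ are bounded on $\Delta$, so $G$ is Lipschitz with a constant independent of $Z$ and $g$.

Given $\alpha$, a point $y \in X^\an$, and a positive integer $q$, choose $i$ such that $|s_i|$ is maximal at $y$. Round all other coordinates of $\alpha$ down to multiples of $1/q$, and add the excess to $\alpha_i$. This does not decrease $\ell_\alpha(y)$, and it changes $G(\alpha)$ by $O(1/q)$. Hence the maximum over those $\alpha$ with denominator $q$ is within $O(1/q)$ of $P_Z(g)$, and $P_Z(g)$ is in $\C_\iota$. The rest of (1) follows from the definitions.

A uniform change in $G$ changes the supremum by at most the same amount. So (2) holds because the corresponding functions $G$ converge uniformly, and (3) follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{corollary} \label{maximizers}
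For any embedding $\iota$ and any probability measure $\mu$ on $\Delta$, the functional $F_\mu$ attains its maximum on $\C_\iota$.
\end{corollary}

\begin{proof}
For $u \in \C_\iota$ we have $P_\Delta(u) \geq u$, with equality on $\Delta$, so $F_\mu(P_\Delta(u)) \geq F_\mu(u)$ by (\ref{energy}). Since $F_\mu$ is continuous and invariant under adding constants, we may apply Lemma~\ref{envelopes}(3) to a maximizing sequence of envelopes.
\end{proof}

\section{Embeddings adapted to a skeleton} \label{adapted section}

In this section we define skeletons, construct adapted embeddings, and show that their envelopes account for all sections of $mL$.

\begin{definition}
A cell in $X^\an$ is the image of a continuous map $\gamma \mapsto x(\gamma)$ from a rational polytope $\sigma \subset \R^n$ to the set of valuations of $K(X)$, for which there are $f_1, \ldots, f_n \in K(X)^*$ such that
\begin{equation} \label{gauss}
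\log \Big| \sum_\beta a_\beta f^\beta \Big|_{x(\gamma)} = \max_\beta \, \big( \log|a_\beta| + \<\beta, \gamma\> \big)
\end{equation}
for all $\gamma \in \sigma$ and all polynomials with coefficients $a_\beta \in K$. A skeleton is a nonempty finite union of cells.
\end{definition}

\noindent We call $f_1, \ldots, f_n$ the coordinates of the cell, and say that $x(\gamma)$ is a \emph{rational point} if $\gamma$ is in $\Q^n$. The polytope may have any dimension. Rational points are dense in any skeleton. By (\ref{gauss}) the coordinates are algebraically independent, so $K(X)$ is a finite extension of $K(f_1, \ldots, f_n)$.

\begin{example}
Each face of the dual complex of an SNC model is a cell. Let $\xi$ be the generic point of the corresponding stratum, and let $z_0, \ldots, z_p$ be local equations at $\xi$ for the components of the special fiber. The face consists of the monomial valuations in the $z_i$, and it is parametrized by the weights $w_1, \ldots, w_p$ of $z_1, \ldots, z_p$. Take as coordinates $z_1, \ldots, z_p$ together with lifts of a transcendence basis of the residue field of $\xi$ over $k$, and set $\gamma = (-w_1, \ldots, -w_p, 0, \ldots, 0)$. Then (\ref{gauss}) holds at each interior point where $1, w_1, \ldots, w_p$ are linearly independent over $\Q$, since no cancellation is possible there. It holds on the whole face by continuity.
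\end{example}

We fix a nonzero rational section of $L$, and use its powers to regard sections of multiples of $L$ as rational functions.

\begin{lemma} \label{profiles}
Let $\Delta$ be a skeleton and let $V \subset K(X)$ be a finite dimensional $K$-subspace. Then the restrictions to $\Delta$ of the functions $\log|s|$, for nonzero $s \in V$, form a finite set modulo integer constants.
\end{lemma}

\begin{proof}
Multiplying by powers of $\varpi$, we consider only those $s$ for which $\max_\Delta \log|s|$ is in $(-1,0]$. All norms on $V$ are equivalent, because $K$ is complete, so at any fixed point of $\Delta$ the numbers $\log|s|$ are bounded independently of $s$. It will suffice to show that finitely many functions occur on each cell.

Let $D$ be the degree of $K(X)$ over $K(f_1, \ldots, f_n)$, and fix a basis for this extension. Choose a nonzero polynomial $h$ in the $f_j$ such that, for all $s \in V$, the matrix of multiplication by $hs$ has polynomial entries. Their degrees are bounded, and hence so are the degrees of the coefficients $c_i$ in the characteristic equation $\sum_{i=0}^D c_i \, (hs)^i = 0$. At each point $x(\gamma)$, two nonzero terms of this equation have the same absolute value. By (\ref{gauss}), it follows that
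\[
\log|hs|_{x(\gamma)} = \<\beta, \gamma\> + c,
\]
where $c$ is in $\frac{1}{D!}\Z$ and $\beta$ is in a finite set that is independent of $s$ and $\gamma$.

Only finitely many of these affine functions take a value on $\sigma$ in any given bounded interval. Since $\log|hs|$ is continuous, it is therefore piecewise affine on $\sigma$, with slopes in a fixed finite set. It is uniformly bounded at one point, hence on all of $\sigma$, so its pieces belong to a finite list that is independent of $s$. The loci where two distinct functions on this list agree cut $\sigma$ into finitely many chambers, and on each chamber $\log|hs|$ is a single function from the list. This leaves finitely many possibilities for $\log|s|$.
\end{proof}

\begin{proposition} \label{existence}
If $mL$ is very ample, then there is an embedding of level $m$ adapted to $\Delta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{profiles} to $V = H^0(X,mL)$, and let $\theta_1, \ldots, \theta_p$ represent the resulting functions. The set of $s \in V$ such that $\log|s| \leq \theta_j$ on $\Delta$ is a bounded $R$-submodule of $V$, so it is finitely generated. Let $s_0, \ldots, s_N$ be the union of sets of nonzero generators of these $p$ modules. A nonzero $s \in V$ has a scalar multiple $s'$ with $\log|s'| = \theta_j$ on $\Delta$, for some $j$. Writing $s'$ in terms of the generators of the $j$th module gives the required expression.
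\end{proof}

\begin{lemma} \label{domination}
Let $\iota$ be adapted to $\Delta$, of level $m$. Let $t_1, \ldots, t_p$ be nonzero sections of $mL$, and let $\beta_1, \ldots, \beta_p$ be nonnegative rational numbers with sum one. If
\[
\psi = \frac1m \sum_j \beta_j \log|t_j| + c
\]
is at most $g$ on $Z \subset \Delta$, then $\psi \leq P_Z(g)$ on $X^\an$.
\end{lemma}

\begin{proof}
Fix $y \in X^\an$. Write $t_j = \sum_i a_{ij} s_i$ with $|a_{ij} s_i| \leq |t_j|$ on $\Delta$, and replace $t_j$, in the formula for $\psi$, by a nonzero term of this sum that is largest at $y$. The result is a monomial that is at most $\psi$ on $\Delta$ and at least $\psi$ at $y$.
\end{proof}

\section{Orthogonality on adapted tropicalizations} \label{orthogonality section}

The orthogonality property would say that the measure of $P_Z(g)$ is carried by the points of $Z$ where $P_Z(g)$ is equal to $g$. We now show that these points carry almost all of it. We begin with a lower bound for the mass at one point.

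Let $x$ be a rational point of a cell with coordinates $f_1, \ldots, f_n$. The values of $\log|\cdot|_x$ on $K(X)^*$ form a group $\frac1b \Z$, where $b = b_x$ is a positive integer. Let $\kappa$ be the residue field of this valuation. For $f \in K(X)^*$, write $[f] \in \kappa^*$ for the residue of the unique product of $f^b$ with a power of $\varpi$ that has absolute value one. By (\ref{gauss}), the elements $[f_1], \ldots, [f_n]$ are algebraically independent over $k$, and $\kappa$ is finite over the field that they generate. Thus $x$ is divisorial. On every sufficiently high normal model, it corresponds to a component of the special fiber with multiplicity $b$ and function field $\kappa$.

Extend the lexicographic monomial valuation in $[f_1], \ldots, [f_n]$ to a valuation $v$ of $\kappa$, trivial on $k$, and identify its value group with $\Z^n$. The residue field of $v$ is finite over $k$, and hence equal to $k$. So the number of values that $v$ takes on the nonzero elements of a finite dimensional $k$-subspace of $\kappa$ is the dimension of that subspace. Define a homomorphism
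\[
v_x : K(X)^* \rightarrow \tfrac1b \Z^n, \qquad v_x(f) = \tfrac1b \, v([f]).
\]
It is trivial on $K^*$, and if $|f|_x = 1$ then $v_x(f)$ is the value of $v$ on the residue of $f$. The vectors $v_x(f_1), \ldots, v_x(f_n)$ span $\R^n$.

Let $\phi$ be a semipositive metric. We say that a nonzero section $t$ of $lL$, with $l \geq 1$, \emph{peaks at $x$} if the function $\frac1l \log|t| - \phi$ attains its maximum over $X^\an$ at $x$. Let $\Omega_x(\phi) \subset \R^n$ be the closure of the set of vectors $v_x(t)/l$, for all such $t$ and $l$. Products of sections that peak at $x$ also peak at $x$, so $\Omega_x(\phi)$ is convex. It may be empty.

\begin{lemma} \label{mass}
We have $\MA(\phi)(\{x\}) \geq n! \, b_x \vol(\Omega_x(\phi)) / (L^n)$.
\end{lemma}

\begin{proof}
It will suffice to prove this with $\Omega_x(\phi)$ replaced by the convex hull $Q$ of the vectors given by finitely many sections $t_1, \ldots, t_p$ that peak at $x$. We may assume that $Q$ has dimension $n$. After passing to powers and scalar multiples, which does not change $Q$, the $t_j$ are sections of the same $lL$ and $|t_j/t_1|_x = 1$. After adding a constant to $\phi$, we have $\frac1l \log|t_j| \leq \phi$ for all $j$, with equality at $x$.

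Given $\delta > 0$, choose a Fubini--Study metric between $\phi - \delta$ and $\phi$. We may take its constants to be rational, and then absorb them by taking powers of the sections and multiplying by powers of $\varpi$. So it has the form $\frac{1}{ql} \max_i \log|t'_i|$, for some $q$. Let
\[
\psi = \frac{1}{ql} \max_{i,j} \, \big( \log|t'_i|, \, \log|t_j^q| \big).
\]
Then $\phi - \delta \leq \psi \leq \phi$, and each $t_j^q$ attains this maximum at $x$. Choose a normal projective model on which these sections generate a line bundle $\M$ and $x$ corresponds to a component $Y$. Each $t_j^q$ restricts to a nonzero section of $\M|_Y$. The values of $v$ on the ratios $(t_j/t_1)^q$ span $\R^n$, so $n$ of these ratios are algebraically independent in $\kappa$. Hence $\M|_Y$ is big, as well as nef.

The Newton--Okounkov body of a big and nef line bundle on an $n$-dimensional projective $k$-variety, with respect to a valuation with value group $\Z^n$, has volume equal to its degree divided by $n!$; see \cite{KK, LM} and \cite[Th\'eor\`eme~0.2]{Boucksom}. The body of $\M|_Y$ contains a translate of $qlQ$. So (\ref{model}) gives
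\[
\MA(\psi)(\{x\}) = \frac{b_x \, (\M|_Y)^n}{(ql)^n (L^n)} \geq \frac{n! \, b_x \vol(Q)}{(L^n)}.
\]
The lemma follows by letting $\delta$ tend to zero, since $\{x\}$ is compact.
\end{proof}

For the rest of this section and the next, fix a skeleton $\Delta$, and let $f_1, \ldots, f_r$ be a list of the coordinates of all of its cells. Write $f_j = p_j / p'_j$, where $p_j$ and $p'_j$ are sections of $a_j L$. Set $a = a_1 + \cdots + a_r$, and
\[
\e_m = 1 - \frac{n! \, h^0(X, (m-a)L)}{m^n \, (L^n)}.
\]
Since $h^0(X,mL)$ is eventually a polynomial with leading term $(L^n)m^n/n!$, there is a constant $C$ such that $\e_m \leq C/m < 1$ for all large $m$. We fix such an $m > a$, and take envelopes with respect to an embedding $\iota$ of level $m$ that is adapted to $\Delta$.

\begin{proposition} \label{orthogonality}
Let $Z$ be either $\Delta$ or a nonempty finite set of rational points of $\Delta$. Let $g$ be a continuous metric over $Z$, and let $w = P_Z(g)$. Then
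\[
\MA(w) \big( \{ x \in Z \ | \ w(x) = g(x) \} \big) \geq 1 - \e_m.
\]
\end{proposition}

\begin{proof}
We first treat the case where $Z$ is finite. Let $Z'$ be the subset where $w = g$, and let $V = H^0(X, (m-a)L)$. For $\tau$ in the cube $[0,1]^r$, set
\[
\lambda_\tau = \sum_j \big( \tau_j \log|p_j| + (1 - \tau_j) \log|p'_j| \big).
\]
For $s \in V$ and $x \in Z$, define
\[
N_x(s) = (\log|s| + \lambda_\tau - mg)(x) \quad \mbox{ and } \quad N(s) = \max_{x \in Z} N_x(s).
\]
These are logarithms of norms on $V$, depending on $\tau$. We say that a nonzero $s$ \emph{belongs to $x$} if $N_x(s) = N(s)$. Finally, let
\[
z_x(\tau) = \sum_j v_x(p'_j) + \sum_j \tau_j \, v_x(f_j).
\]

We claim that the following holds for almost every $\tau$:
\begin{equation} \label{belongs}
\mbox{if $s$ belongs to $x$, then $x \in Z'$ and } v_x(s) + z_x(\tau) \in m \, \Omega_x(w).
\end{equation}
Suppose first that $\tau$ is rational. For each subset $J \subset \{1, \ldots, r\}$, let
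\[
t_J = s \prod_{j \in J} p_j \prod_{j \notin J} p'_j \quad \mbox{ and } \quad \beta_J = \prod_{j \in J} \tau_j \prod_{j \notin J} (1 - \tau_j).
\]
Each $t_J$ is a section of $mL$, and $\log|s| + \lambda_\tau = \sum_J \beta_J \log|t_J|$. By Lemma~\ref{domination},
\[
\tfrac1m \big( \log|s| + \lambda_\tau - N(s) \big) \leq w
\]
on $X^\an$. If $s$ belongs to $x$, then the value of the left side at $x$ is $g(x)$, which is at least $w(x)$. So equality holds at $x$, and $x$ is in $Z'$. Furthermore, if $q$ is a common denominator for the $\tau_j$, then the section $s^q \prod_j p_j^{q\tau_j} (p'_j)^{q(1-\tau_j)}$ of $qmL$ peaks at $x$. This proves (\ref{belongs}) for rational $\tau$.

Now, for $x$ and $x'$ in $Z$, the difference $N_x(s) - N_{x'}(s)$ is the sum of the rational number $\log|s|_x - \log|s|_{x'}$ and an affine function of $\tau$ that does not depend on $s$. For almost every $\tau$, all of the nonconstant functions in this finite collection take irrational values. At such a point $\tau$, any equality $N_x(s) = N_{x'}(s)$ holds identically on the cube, so a section that belongs to $x$ still does so at all nearby rational points. Since $\Omega_x(w)$ is closed, the claim follows.

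Next we count the sections that belong to each point. Let $\Gamma_x$ be the image of the homomorphism
\[
K(X)^* \rightarrow (\R/\Z) \times \R^n, \qquad f \mapsto (\log|f|_x, \, v_x(f)),
\]
and let $A_x \subset \Gamma_x$ be the image of the set of sections that belong to $x$. We claim that, for every $\tau$,
\begin{equation} \label{count}
\dim V \leq \sum_{x \in Z} \# A_x.
\end{equation}
For $c \in [0,1)$, let $V_c = \{N \leq c\} / \{N < c\}$. The set $\{N < 1\}$ is an $R$-lattice in $V$, its product with $\varpi$ is $\{N < 0\}$, and $N$ takes finitely many values in $[0,1)$. Hence $\sum_c \dim_k V_c = \dim V$. Extend $N_x$ to $K(X)$ by the same formula, and let $V_{c,x}$ be the image of $V_c$ in
\[
\{ f \in K(X) \ | \ N_x(f) \leq c \} \, / \, \{ f \in K(X) \ | \ N_x(f) < c \}.
\]
The map from $V_c$ to $\bigoplus_x V_{c,x}$ is injective. The displayed quotient is either zero or a line over the residue field $\kappa$ of $x$, and in the latter case $v_x$ induces a translate of $v$ on it. Therefore $v_x$ takes exactly $\dim_k V_{c,x}$ values on the nonzero elements of $V_{c,x}$. These elements are represented by sections $s$ with $N_x(s) = N(s) = c$, and distinct values of $c$ give distinct first coordinates in $\Gamma_x$. So $\# A_x \geq \sum_c \dim_k V_{c,x}$, which proves (\ref{count}).

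It remains to average over $\tau$. For $z \in \R^n$, let $\nu_x(z)$ be the number of pairs $(c,y) \in \Gamma_x$ such that $y + z$ is in $m\,\Omega_x(w)$. By (\ref{belongs}) and (\ref{count}),
\[
\dim V \leq \sum_{x \in Z'} \nu_x(z_x(\tau))
\]
for almost every $\tau$. The group $\Gamma_x$ is a union of $b_x$ cosets of $\{0\} \times \Z^n$, so the integral of $\nu_x$ over the unit cube is $b_x m^n \vol(\Omega_x(w))$. Also, $\nu_x$ is periodic with respect to the lattice $\Lambda_x = v_x(K(X)^*)$, which contains $\Z^n$, so this integral is its mean on $\R^n/\Lambda_x$. The vectors $v_x(f_j)$ lie in $\Lambda_x$ and span $\R^n$. Hence $z_x$ induces a translate of a surjective homomorphism $\R^r/\Z^r \rightarrow \R^n/\Lambda_x$, and takes Haar measure to Haar measure. Integrating over $\tau$ and applying Lemma~\ref{mass}, we find
\[
\dim V \leq m^n \sum_{x \in Z'} b_x \vol(\Omega_x(w)) \leq \frac{m^n (L^n)}{n!} \, \MA(w)(Z'),
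\]
as required.

Finally, suppose $Z = \Delta$. Let $Z_j$ be an increasing sequence of finite sets of rational points with dense union. By Lemma~\ref{envelopes}(2), the envelopes $w_j = P_{Z_j}(g)$ converge uniformly to $w$. Given $\delta > 0$, the compact set $\{ x \in \Delta \ | \ (g - w)(x) \leq \delta \}$ therefore contains all points of $Z_j$ where $w_j = g$, for $j$ large. It has mass at least $1 - \e_m$ for $\MA(w_j)$, and hence for $\MA(w)$. Now let $\delta$ tend to zero.
\end{proof}

\section{Approximate solutions of tropical Monge--Amp\`ere equations}

We now prove Theorem~\ref{main}, with $\e_m$ in place of $C/m$. For the first part we use the lemma of Knaster, Kuratowski, and Mazurkiewicz \cite{KKM}. It says that closed subsets $B_1, \ldots, B_d$ of a simplex with vertices $e_1, \ldots, e_d$ have a common point if, for every $I \subset \{1, \ldots, d\}$, the face spanned by the $e_i$ with $i \in I$ is covered by the $B_i$ with $i \in I$.

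\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (1), in the case where $\mu = \sum \mu_i \delta_{x_i}$ has positive masses at the points of a finite set $Z = \{x_1, \ldots, x_d\}$ of rational points. Let $\phi_0 = \frac1m \max_i \log|s_i|$, and choose $M$ such that $\frac1m \log|s_i| \geq \phi_0 - M$ on $\Delta$ for all $i$. Then $u - \phi_0$ varies by at most $M$ on $\Delta$, for every $u \in \C_\iota$. For $\lambda$ in the standard simplex in $\R^d$, define
\[
g_\lambda(x_i) = \phi_0(x_i) - d(M+1) \lambda_i \quad \mbox{ and } \quad w_\lambda = P_Z(g_\lambda).
\]
Let $B_i$ be the set of $\lambda$ such that
\[
w_\lambda(x_i) = g_\lambda(x_i) \quad \mbox{ and } \quad \MA(w_\lambda)(\{x_i\}) \geq (1 - \e_m) \mu_i.
\]
These sets are closed, by Lemma~\ref{envelopes}(1) and upper semicontinuity, and they cover the simplex, by Proposition~\ref{orthogonality}. Some coordinate of $\lambda$ is at least $1/d$, so $w_\lambda - \phi_0 \leq -1$ on $\Delta$. It follows that $\lambda$ is not in $B_i$ when $\lambda_i = 0$. The lemma therefore gives a point $\lambda$ in all of the $B_i$, and $\MA(w_\lambda) \geq (1 - \e_m)\mu$.

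An arbitrary probability measure on $\Delta$ is the weak limit of a sequence of measures of this form. By Lemma~\ref{envelopes}(3), after passing to a subsequence and adding constants, the corresponding envelopes converge uniformly to some $u \in \C_\iota$. The inequality passes to the limit, and this proves (1).

By Corollary~\ref{maximizers}, part (2) follows from (3). So let $\C$ be a set of semipositive metrics that contains $\C_\iota$ and is closed under finite maxima, and suppose $u$ maximizes $F_\mu$ on $\C$. Let $h: X^\an \rightarrow [0,1]$ be continuous. For $t \geq 0$, set
\[
w_t = P_\Delta(u + th) \quad \mbox{ and } \quad u_t = \max(u, w_t).
\]
Then $u_t$ is in $\C$, and $0 \leq u_t - u \leq th$ on $\Delta$. Let $Z_t \subset \Delta$ be the set where $w_t = u + th$. Since $u_t = w_t$ on $Z_t$, Lemma~\ref{contact} and Proposition~\ref{orthogonality} give $\MA(u_t)(Z_t) \geq 1 - \e_m$. By (\ref{concave}) and the maximality of $F_\mu(u)$,
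\begin{equation} \label{variation}
t \int_{Z_t} h \, \MA(u_t) \leq E(u_t) - E(u) \leq \int (u_t - u) \, d\mu \leq t \int h \, d\mu.
\end{equation}
Hence $\int h \, \MA(u_t) \leq \int h \, d\mu + \e_m$ for $t > 0$. As $t \to 0$, the metrics $u_t$ converge uniformly to $u_0 = \max(u, P_\Delta(u))$, which does not depend on $h$. Therefore
\[
\int h \, \MA(u_0) \leq \int h \, d\mu + \e_m
\]
for all such $h$. By regularity, $\MA(u_0)(B) \leq \mu(B) + \e_m$ for every Borel set $B$, and taking complements gives $|\MA(u_0)(B) - \mu(B)| \leq \e_m$.

It remains to show that $\MA(u_0) = \MA(u)$. We have $u_0 \geq u$, while $E(u_0) \leq E(u)$ by (\ref{variation}) with $t = 0$. Every term in the formula (\ref{energy}) for $E(u_0) - E(u)$ is nonnegative, so every term vanishes. In particular, $\MA(u)$ is carried by the set where $u = u_0$. By Lemma~\ref{contact} we have $\MA(u) \leq \MA(u_0)$, and the two are equal because both are probability measures.
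\end{proof}

\section{Smooth varieties in residue characteristic zero}

We now assume that $X$ is smooth, $k$ has characteristic zero, and $\Delta$ is the dual complex of a projective SNC model in the sense of \cite{BFJ16}. Let $\phi_0$ be the metric given by an extension of $L$ to this model, and let $\rho: X^\an \rightarrow \Delta$ be the retraction. In addition to the existence of $\phi_\mu$, we use the following results of Boucksom, Favre, and Jonsson. The first two are in \cite[Sections~6--8]{BFJ16}. For the third, which is due to Yuan and Zhang, see \cite{YZ, BFJ15}.
\begin{enumerate}
\item[(a)] The functions $\phi - \phi_0$, for $\phi$ semipositive, are equicontinuous on $\Delta$ and satisfy $\phi - \phi_0 \leq (\phi - \phi_0) \circ \rho$.
\item[(b)] Below any continuous metric on $L$ there is a largest continuous semipositive metric.
\item[(c)] Two semipositive metrics with the same Monge--Amp\`ere measure differ by a constant.
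\end{enumerate}
Let $g$ be a continuous metric over $\Delta$. Applying (b) to $\phi_0 + (g - \phi_0) \circ \rho$, and using (a), we see that there is a largest semipositive metric $P(g)$ that is at most $g$ on $\Delta$. Clearly $\sup|P(g) - P(g')| \leq \sup_\Delta |g - g'|$. We write $P^\iota(g)$ for the envelope $P_\Delta(g)$ with respect to an embedding $\iota$.

\begin{lemma} \label{envelope limit}
If $\iota_j$ is a sequence of adapted embeddings whose levels tend to infinity, then $P^{\iota_j}(g)$ converges uniformly to $P(g)$.
\end{lemma}

\begin{proof}
Each $P^{\iota_j}(g)$ is at most $P(g)$. Given $\delta > 0$, choose a Fubini--Study metric $\chi$, of level $l$, with $P(g) - 2\delta \leq \chi \leq P(g) - \delta$. Fix a Fubini--Study metric $\chi_e$ of level $e$ for one $e$ in each residue class modulo $l$. If $m = ql + e$, then $(ql\chi + e\chi_e)/m$ is a Fubini--Study metric of level $m$, and for $m$ large it lies between $P(g) - 3\delta$ and $P(g)$. By Lemma~\ref{domination}, applied to each of its sections, it is at most $P^\iota(g)$ for every adapted $\iota$ of level $m$.
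\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Let $\iota_j$ be a sequence of adapted embeddings with levels $m_j \to \infty$. Let $\jmath_j$ be any embedding that refines $\iota_j$, let $\mu_j$ be any probability measure on $\Delta$, and set $u_j = u_{\jmath_j, \mu_j}$ and $\phi_j = \phi_{\mu_j}$. For both assertions it will suffice to show that $u_j - \phi_j$ converges uniformly to zero along a subsequence.

We may assume that $u_j$ and $\phi_j$ agree with $\phi_0$ at the fixed point of $\Delta$. By (a), after passing to a subsequence, their restrictions to $\Delta$ converge uniformly to metrics $g$ and $g'$. We may also assume that $\mu_j$ converges weakly to a measure $\mu$.

The last step in the proof of Theorem~\ref{main} shows that $u_j$ and $\max(u_j, P^{\iota_j}(u_j))$ have the same Monge--Amp\`ere measure. They agree on $\Delta$, so they are equal, by (c). Therefore
\[
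P^{\iota_j}(u_j) \leq u_j \leq P(u_j).
\]
By Lemmas~\ref{envelopes}(1) and \ref{envelope limit}, both bounds converge uniformly to $P(g)$, and hence so does $u_j$. Since $\MA(u_j)$ is within $C/m_j$ of $\mu_j$, it follows that $\MA(P(g)) = \mu$.

On the other hand, $\phi_j \leq P(\phi_j)$, with equality on $\Delta$, which carries $\mu_j$. So Lemma~\ref{contact} gives $\MA(P(\phi_j)) = \mu_j$, and $\phi_j = P(\phi_j)$ by (c). Hence $\phi_j$ converges uniformly to $P(g')$, and $\MA(P(g')) = \mu$. By (c) and the normalization, $P(g) = P(g')$, and the theorem follows.
\end{proof}

\section{Appendix: The order of the error}

Here we show that the error in Theorem~\ref{main} already appears for a Dirac mass on a curve. Let $A$ be a complex elliptic curve with origin $o$, and let $p \in A(\CC)$ be a point of infinite order. Take $K = \CC((t))$, let $X = A_K$, and let $L = \mathcal{O}(o)$. A local parameter $z$ at $p$ identifies the set $D \subset X^\an$ of points that reduce to $p$ with the open unit disc. For $\gamma < 0$, let $x(\gamma) \in D$ be the supremum norm on the disc $\log|z| \leq \gamma$. The point $x = x(-1)$ is a skeleton, with coordinate $z$.

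\begin{proposition}
For every embedding $\iota$ of level $m$ and every $u \in \C_\iota$, we have $\MA(u)(\{x\}) \leq 1 - 1/m$.
\end{proposition}

\begin{proof}
The $m$ zeros of a nonzero section $s$ of $mL$ sum to $o$. They cannot all reduce to $p$, since $p$ is not torsion, so $s$ has at most $m-1$ zeros in $D$. Trivialize $L$ over $D$. Then the slopes of $\gamma \mapsto \log|s|_{x(\gamma)}$ are at most $m - 1$.

Suppose $u$ is a maximum of finitely many monomials, so the slopes of $\gamma \mapsto u(x(\gamma))$ are at most $1 - 1/m$. Since $L$ has degree one, the restriction of $\MA(u)$ to $D$ is the Laplacian of $u$, and the mass of the open disc $\log|z| < -1/2$ is the left derivative of this function at $\gamma = -1/2$ \cite{BR, Thuillier}. So this disc, which contains $x$, has mass at most $1 - 1/m$. The mass of an open set is lower semicontinuous under weak limits, so the same bound holds for all $u \in \C_\iota$.
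\end{proof}

\end{document}
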